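\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}[1]{\medskip\noindent{\bf #1}\quad}

\title{A topologically exotic real projective space with\\ positive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a certain $RP^3$--bundle over $S^4$ admits positive sectional
curvature and is homotopy equivalent, but not homeomorphic, to $RP^7$. Thus a
positively curved manifold that is covered by a topological sphere need not be
homeomorphic to a spherical space form. The metric descends from Ouyang's
metric on the Gromoll--Meyer sphere.
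\end{abstract}

\section{Introduction}

A closed manifold is called a topological spherical space form if its universal
cover is homeomorphic to a sphere. There are many more of these than there are
quotients of the round sphere. Already the manifolds homotopy equivalent to
$RP^7$ fall into infinitely many homeomorphism types \cite{LdM}. The classical
sphere theorems exclude all of the nonlinear ones, provided the curvature is
suitably positive. This is so for positive curvature operator \cite{BW} and for
pointwise strict $\frac14$--pinching \cite{BS}. It is natural to ask whether
positive sectional curvature by itself forces a topological spherical space form
to be homeomorphic to a linear one.

With weaker curvature conditions the answer is known to be no. Grove and Ziller
\cite{GZ} put nonnegative curvature on all four smooth homotopy $RP^5$'s, and
Dur\'an and P\"uttmann \cite{DP} studied nonnegatively curved free quotients of
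the Gromoll--Meyer sphere. As for positive curvature, we now know that it does not
determine the smooth structure of a sphere. A metric on the Gromoll--Meyer sphere
was proposed in \cite{PW}, others were given in \cite{Ouy} and \cite{GFL}, and
all homotopy $7$--spheres and exotic spheres in infinitely many dimensions are
treated in \cite{HLY} and \cite{GG}. All of these manifolds are of course
homeomorphic to spheres. To the best of our knowledge, no positively curved
manifold has been shown to have the homotopy type of a spherical space form
without being homeomorphic to one. The following theorem provides such an example.

\begin{thm}\label{main}
There is a closed $7$--manifold $P$ with positive sectional curvature and the
following properties.
\begin{itemize}
\item[\bf(i)] $P$ is homotopy equivalent to $RP^7$, and its universal cover is
homeomorphic to $S^7$.
\item[\bf(ii)] $P$ is not homeomorphic to $RP^7$, and hence is not homeomorphic
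to any manifold of constant curvature.
\item[\bf(iii)] The isometry group of $P$ contains $SO(3)$.
\end{itemize}
\end{thm}

\rk{Remark} We prove no new curvature estimate. Positivity is taken from Ouyang's
theorem \cite{Ouy}, which is stated below as Theorem \ref{Ouyang}. What we add is
that his metric is preserved by a free involution, together with a direct proof
that this involution is not topologically conjugate to the antipodal map. The
choice of metric matters. The perturbation tensor $H$ of \cite{GFL}, for example,
changes sign under the involution. Our argument gives one example in dimension
$7$, and says nothing about other dimensions or other fundamental groups.

\rk{Remark} The involution itself goes back to Hirsch and Milnor \cite{HM}. Its
exotic nature can also be extracted from the invariant Brieskorn $5$--sphere of
\cite{DP} and the surgery classification in \cite{LdM}. We have preferred a
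calculation with Rochlin invariants, which needs no surgery and applies to every
$RP^3$--bundle that comes from an oriented $4$--plane bundle over $S^4$.
\medskip

Combining the involution with an element of $SO(3)$ we get a nonlinear isometry
that has fixed points. The fixed point set is one of those found in \cite{DP}.

\begin{cor}\label{lens}
There is a positively curved manifold homeomorphic to $S^7$ that has an isometric
involution whose fixed point set is the lens space $L(3,1)$.
\end{cor}

Since $P$ and $RP^7$ have the same stable tangent bundle, we also have the
following.

\begin{cor}\label{souls}
For $k\ge 9$ the manifold $RP^7\times\R^k$ has two complete nonnegatively curved
metrics whose souls are positively curved and are not homeomorphic.
\end{cor}

To describe $P$ we need the $S^3$--bundles over $S^4$. Let $E_{m,n}$ be obtained
from two copies of $\HH\times S^3$ by identifying
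\begin{equation}\label{gluing}
(u,v)\quad\mbox{with}\quad (u',v')=\Big(\frac{u}{|u|^2},\ \hat u^{\,m}\,v\,\hat u^{\,n}\Big),
\qquad \hat u=\frac{u}{|u|},\quad u\neq0 .
\end{equation}
The assignment of the clutching map $v\mapsto \hat u^m v\hat u^n$ to $(m,n)$ is an
isomorphism of $\Z\oplus\Z$ with $\pi_3(SO(4))$. Milnor \cite{Mil} showed that
$E_{m,n}$ is homeomorphic to $S^7$ when $m+n=1$. The fiberwise antipodal map
\[
\tau(u,v)=(u,-v),\qquad \tau(u',v')=(u',-v')
\]
is a free involution of $E_{m,n}$, and we call its quotient $P_{m,n}$. The manifold
of Theorem \ref{main} is $P=P_{2,-1}$.

In section 2 we recall the deformation of $Sp(2)$ that gives positive curvature on
$E_{2,-1}$. In section 3 we identify some of its isometries, among them $\tau$, and
prove Corollary \ref{lens}. In section 4 we define a homeomorphism invariant of
homotopy $RP^7$'s. In section 5 we compute it for $P_{m,n}$ and complete the proofs
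of Theorem \ref{main} and Corollary \ref{souls}.

\section{Deformations of $Sp(2)$}

The Gromoll--Meyer sphere \cite{GM} is the quotient $\Sigma$ of $Sp(2)$ by the free
$S^3$--action
\begin{equation}\label{star}
q\star A=\diag(q,q)\,A\,\diag(\bar q,1).
\end{equation}
Give $\mathfrak{sp}(2)$ the biinvariant inner product
$B(U,V)=-\frac12\operatorname{Re}\operatorname{tr}(UV)$. A $B$--selfadjoint operator
$S$ determines, for small $\varepsilon>0$, a right invariant metric
\begin{equation}\label{metric}
\tilde g_\varepsilon(UA,VA)=B\big((I+\varepsilon S)^{-1}U,V\big),
\qquad U,V\in\mathfrak{sp}(2),\quad A\in Sp(2).
\end{equation}
When $S$ is the orthogonal projection onto the Lie algebra of a closed subgroup,
this is Cheeger's deformation \cite{Che} along the left action of that subgroup. The
general case was studied by Huizenga and Tapp \cite{HT}. If $S$ commutes with
conjugation by each $\diag(q,q)$, then (\ref{star}) is by isometries, and
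$\tilde g_\varepsilon$ induces a metric $g_\varepsilon$ on $\Sigma$.

We write the elements of $\mathfrak{sp}(2)$ as
\[
(r;u_0,u_1,u_2)=\begin{pmatrix}u_0+u_1& r+u_2\\ -r+u_2&u_0-u_1\end{pmatrix},
\qquad r\in\R,\quad u_0,u_1,u_2\in\operatorname{Im}\HH .
\]

\begin{thrm}[Ouyang {\cite[Theorem 1.1]{Ouy}}]\label{Ouyang}
Let
\[
S(r;u_0,u_1,u_2)=(3r;\ u_1,\ u_0-u_2,\ -u_1).
\]
There is an $\varepsilon_0>0$ so that $(\Sigma,g_\varepsilon)$ has positive sectional
curvature for all $\varepsilon\in(0,\varepsilon_0]$.
\end{thrm}

From now on $S$ is this operator and $\varepsilon$ is a fixed number in
$(0,\varepsilon_0]$. Apart from positivity, the only property of
$g_\varepsilon$ that we use is the following.

\begin{prop}\label{right translations}
Right multiplication by $-I$, and by $\diag(1,\bar p)$ for $p\in S^3$, induces
isometries of $(\Sigma,g_\varepsilon)$.
\end{prop}

\begin{proof}
Every right translation is an isometry of (\ref{metric}). The matrices in the
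statement commute with $\diag(\bar q,1)$, so these translations commute with
(\ref{star}) and pass to the quotient.
\end{proof}

\section{Symmetries and their effects on $E_{2,-1}$}

To see what these isometries do we use the bundle charts of \cite{GM}. Set
$\phi(u)=(1+|u|^2)^{-1/2}$, and define $h_1,h_2\colon\HH\times S^3\to\Sigma$ by
\[
h_1(u,v)=\Big[\phi(u)\begin{pmatrix}v&\bar u\\-uv&1\end{pmatrix}\Big],\qquad
h_2(u',v')=\Big[\phi(u')\begin{pmatrix}\bar u'v'&1\\-v'&u'\end{pmatrix}\Big],
\]
where the brackets denote orbits of (\ref{star}). The action (\ref{star}) multiplies
the second column on the left by $q$. So an orbit whose lower right entry is nonzero
has exactly one representative in which that entry is real and positive, and
similarly for the upper right entry. It follows that $h_1$ and $h_2$ are
diffeomorphisms onto open sets that cover $\Sigma$.

For $u\neq0$, applying $q=\hat u$ to the matrix that defines $h_1(u,v)$ gives
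\[
\phi(u)|u|\begin{pmatrix}|u|^{-1}\hat u v\hat u^{-1}&1\\ -\hat u^2v\hat u^{-1}&u/|u|^2\end{pmatrix}.
\]
Since $\phi(u)|u|=\phi(u/|u|^2)$, we get
$h_1(u,v)=h_2(u/|u|^2,\hat u^2v\hat u^{-1})$. Thus the charts identify $\Sigma$ with
$E_{2,-1}$.

\begin{prop}\label{symmetries}
Under this identification:
\begin{itemize}
\item[\bf(i)] Multiplication by $-I$ induces $\tau$.
\item[\bf(ii)] Right multiplication by $\diag(1,\bar p)$ induces the map $c_p$ that is
given in both charts by $(u,v)\mapsto(pu\bar p,pv\bar p)$.
\item[\bf(iii)] $g_\varepsilon$ induces a positively curved metric on $P_{2,-1}$, on
which $SO(3)$ acts effectively and isometrically.
\end{itemize}
\end{prop}

\begin{proof}
The element $q=-1$ acts by changing the sign of the second column and leaving the
first column alone. So $-A$ is in the same orbit as the matrix obtained from $A$ by
changing the sign of its first column. In either chart this replaces $v$ by $-v$,
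proving (i).

The matrix $p\star\big(A\diag(1,\bar p)\big)$ is obtained from $A$ by conjugating every
entry by $p$. This proves (ii).

By (i) and Proposition \ref{right translations}, $\tau$ is a free isometric involution.
So the quotient is locally isometric to $(\Sigma,g_\varepsilon)$, and is positively
curved by Theorem \ref{Ouyang}. The maps $c_p$ commute with $\tau$, and the induced
action of $S^3/\{\pm1\}$ is already effective on the base $S^4$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lens}]
The isometry $\tau\circ c_i$ of $\Sigma$ is an involution. In either chart its fixed
points are those with $u\in\C$ and $v\in\C j$. For such points
$v\hat u^{-1}=\hat uv$, so (\ref{gluing}) becomes $v'=\hat u^3v$. Hence the fixed point
set is the circle bundle over $S^2$ with Euler number $\pm3$.
\end{proof}

\section{An invariant of homotopy projective spaces}

Let $Q$ be a closed oriented $3$--manifold, not necessarily connected, with a spin
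structure $s$. Its Rochlin invariant $\mu(Q,s)\in\Z/16$ is the signature of any compact
smooth spin $4$--manifold with spin boundary $(Q,s)$. Given $x\in H^1(Q;\Z_2)$ we set
\[
\delta(Q,s,x)=\mu(Q,s)-\mu(Q,s+x)\in\Z/16 .
\]
This difference is a familiar bordism invariant (cf \cite{KT}). What matters for us is
that it also vanishes on topological boundaries.

\begin{prop}\label{bordism}
Let $Y$ be a compact topological $4$--manifold with a spin structure $s$, and let
$x\in H^1(Y;\Z_2)$. Then $\delta(\partial Y,s,x)=0$.
\end{prop}

\begin{proof}
We use two facts about the Kirby--Siebenmann invariant $ks$, both from
\cite[Section 10.2]{FQ}. It is additive when $4$--manifolds are glued along their
boundaries, and a closed topological spin $4$--manifold has signature congruent to
$8\,ks$ modulo $16$.

Choose smooth spin manifolds $Z_0$ and $Z_1$ with spin boundaries $(\partial Y,s)$ and
$(\partial Y,s+x)$. Both $s$ and $s+x$ are defined on all of $Y$, so $Y\cup -Z_0$ and
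$Y\cup -Z_1$ are both spin. Since $ks(Z_i)=0$, Novikov additivity gives
\[
\sigma(Y)-\sigma(Z_i)\equiv 8\,ks(Y)\pmod{16},\qquad i=0,1 .
\]
Neither $\sigma(Y)$ nor $ks(Y)$ depends on $i$. So $\sigma(Z_0)\equiv\sigma(Z_1)$.
\end{proof}

We will need two values of $\delta$.

\begin{prop}\label{two values}
Let $Q$ be $RP^3$ or $L(4,1)$, with either orientation and either spin structure $s$,
and let $x$ be the nonzero element of $H^1(Q;\Z_2)$. Then $\delta(Q,s,x)=\pm2$ for
$RP^3$, and $\delta(Q,s,x)=\pm4$ for $L(4,1)$.
\end{prop}

\begin{proof}
Each manifold has exactly two spin structures, and they differ by $x$. For $d=2$ or
$4$, orient $L(d,1)$ as the boundary of the disk bundle over $S^2$ with Euler number
$-d$. This disk bundle is spin and has signature $-1$. The same oriented manifold bounds
the linear plumbing of $d-1$ disk bundles with Euler number $+2$, which is spin and has
signature $d-1$. The two signatures differ modulo $16$, so they are the Rochlin invariants
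of the two spin structures. Their difference is $d$.
\end{proof}

Now let $X$ be a closed topological $7$--manifold with an orientation, a spin structure
$s$, and a class $x\in H^1(X;\Z_2)$. Fix a large $N$ and let $\gamma$ be the nontrivial line
bundle over $RP^N$. We give $4\gamma=\gamma\otimes\HH$ the spin structure defined by
lifting $-I\in SO(4)$ to $(-1,1)\in S^3\times S^3$.

Represent $x$ by a map $f\colon X\to RP^N$. By topological transversality, which holds in
all dimensions and in relative form (\cite[Essay III]{KS}, \cite[Section 9.5]{FQ}), we may
assume that $f$ is transverse to $RP^{N-4}$. Then
\[
Q=f^{-1}(RP^{N-4})
\]
is a closed $3$--manifold with normal bundle $f^*(4\gamma)$. It therefore inherits an
orientation and a spin structure $s_Q$ from $X$. We define
\[
\Delta(X,s,x)=\delta(Q,s_Q,x|_Q).
\]

\begin{prop}\label{invariance}
\mbox{}
\begin{itemize}
\item[\bf(i)] $\Delta(X,s,x)$ does not depend on the choice of $f$.
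\item[\bf(ii)] If $X$ is homotopy equivalent to $RP^7$ and $x\neq0$, then up to sign
$\Delta(X,s,x)$ depends only on the homeomorphism type of $X$. We denote it by
$\pm\Delta(X)$.
\item[\bf(iii)] $\pm\Delta(RP^7)=\pm2$.
\end{itemize}
\end{prop}

\begin{proof}
Two choices of $f$ are homotopic. Make the homotopy transverse to $RP^{N-4}$, keeping its
ends fixed. The inverse image is a topological spin $4$--manifold in $X\times[0,1]$ over
which $x$ extends, and its boundary is the difference of the two $3$--manifolds. So (i)
follows from Proposition \ref{bordism}.

In (ii), $X$ is spin because Stiefel--Whitney classes are homotopy invariants. It has two
orientations, and for each of them two spin structures, $s$ and $s+x$. Reversing the
orientation of $X$ reverses that of $Q$, and replacing $s$ by $s+x$ replaces $s_Q$ by
$s_Q+x|_Q$. Each of these changes only the sign of $\delta$. As the construction uses no
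smooth structure on $X$, we have (ii).

For $RP^7$ we can take $Q=RP^3$, so (iii) follows from Proposition \ref{two values}.
\end{proof}

\rk{Remark} When $X$ is smooth, $Q$ can be found as follows. Let $\tilde X$ be the double
cover that corresponds to $x$, and call a map on $\tilde X$ odd if it changes sign under the
deck transformation. Let $F\colon\tilde X\to\HH$ be an odd smooth map with $0$ as a regular
value. Together with any nowhere zero odd map to $\R^{N-3}$, it defines a map $f$ as above,
and $Q$ is the image of $F^{-1}(0)$ in $X$. The orientation and spin structure of $Q$ depend
only on $F$ and on those of $X$ near $Q$.

\section{Topological Computations}

Fix an orientation and a spin structure on $S^4\times RP^3$, and a closed disk
$D\subset S^4$. The manifold $P_{m,n}$ is obtained by removing $D\times RP^3$ and gluing it
back with the clutching map of type $(m,n)$. The piece that is glued back adds only cells of
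dimension at least $4$. So the orientation and spin structure on the complement extend
uniquely to a spin structure $s$ on $P_{m,n}$. We let $x$ be the class of the double cover
$E_{m,n}\to P_{m,n}$, and put
\[
\Delta_{m,n}=\Delta(P_{m,n},s,x).
\]

\begin{prop}\label{computation}
\mbox{}
\begin{itemize}
\item[\bf(i)] $(m,n)\mapsto\Delta_{m,n}$ is a homomorphism $\Z\oplus\Z\to\Z/16$.
\item[\bf(ii)] $\Delta_{1,0}=\pm2$, $\Delta_{0,1}=\pm2$ and $\Delta_{1,-1}=\pm4$.
\item[\bf(iii)] $\Delta_{m,n}=\pm2(m-n)$.
\end{itemize}
\end{prop}

\begin{proof}
Over the complement of $D$ the sphere bundle is a product. There we let $F$ be the projection
to the fiber $S^3\subset\HH$, which is odd and nowhere zero. Extend $F$ over $D$ to an odd map
that has $0$ as a regular value. The resulting $3$--manifold $Q$ lies over the interior of $D$.

The bundle that corresponds to a sum in $\pi_3(SO(4))$ is obtained by performing the two
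regluings over disjoint disks. Using the two extensions of $F$ over these disks, its
$3$--manifold is the disjoint union of the two separate ones. The orientations and spin
structures agree with the separate ones, since over each disk they are determined by their
restrictions to the boundary. As $\delta$ is additive under disjoint union, this proves (i).

The bundles $E_{1,0}$ and $E_{0,1}$ are the two Hopf fibrations of $S^7$, and on them $\tau$ is
the antipodal map. So the first two values in (ii) follow from Proposition
\ref{invariance}(iii).

To find the third, choose a smooth function $\rho\colon[0,\infty)\to[0,1]$ that is $0$ near $0$,
is $1$ on $[1,\infty)$, and takes the value $\frac12$ at a single point $r_0$, where
$\rho'(r_0)>0$. In the first chart of $E_{1,-1}$ define
\[
F(u,v)=\rho(|u|)\,\hat uv\hat u^{-1}+\big(1-\rho(|u|)\big)\,v .
\]
For $|u|\ge1$ this is the fiber coordinate $v'$ of the second chart. So $F$ extends to an odd
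smooth map on $E_{1,-1}$ with no further zeros.

Since $v$ and $\hat uv\hat u^{-1}$ are unit vectors, $F$ vanishes exactly when $|u|=r_0$ and
$\hat uv\hat u^{-1}=-v$. The second condition says that $\hat u$ and $v$ are orthogonal imaginary
quaternions. Simultaneous conjugation by unit quaternions is transitive on such pairs, and $F$ is
equivariant. So it suffices to check regularity at $\hat u=i$, $v=j$. There the derivatives of $F$
are
\[
\begin{array}{ll}
-2\rho'(r_0)\,j &\mbox{in the direction of increasing $|u|$,}\\[2pt]
1\ \mbox{and}\ i&\mbox{when $v$ moves in the directions $1$ and $i$,}\\[2pt]
\frac12\big(j(-i)+ij\big)=k&\mbox{when $\hat u$ moves in the direction $1$.}
\end{array}
\]
These span $\HH$, so $0$ is a regular value.

The zero set is the space of orthonormal pairs in $\R^3$, that is, $SO(3)$. On it $\tau$ changes the
sign of the second vector, which is right translation by an element of order two. Therefore
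$Q=S^3/\Z_4=L(4,1)$. The class $x|_Q$ is nonzero because the double cover $SO(3)$ is connected. By
Proposition \ref{two values}, $\Delta_{1,-1}=\pm4$, proving (ii).

By (i) and (ii), $\Delta_{1,0}-\Delta_{0,1}=\Delta_{1,-1}\neq0$. As both terms on the left are $\pm2$,
we must have $\Delta_{0,1}=-\Delta_{1,0}$. Hence $\Delta_{m,n}=(m-n)\Delta_{1,0}$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{symmetries}(iii) gives the positively curved metric on $P=P_{2,-1}$ and the action of
$SO(3)$. The universal cover $E_{2,-1}$ is homeomorphic to $S^7$ by \cite{Mil}. The quotient of $S^7$ by
any free involution is homotopy equivalent to $RP^7$ (see \cite{LdM}), so we have (i).

By Propositions \ref{computation}(iii) and \ref{invariance}(iii),
\[
\pm\Delta(P)=\pm6,\qquad \pm\Delta(RP^7)=\pm2 .
\]
Since $6\not\equiv\pm2\pmod{16}$, Proposition \ref{invariance}(ii) shows that $P$ is not homeomorphic to
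$RP^7$. Finally, the only closed $7$--manifold of constant curvature with fundamental group $\Z_2$ is
$RP^7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{souls}]
The group $\widetilde{KO}(RP^7)$ is cyclic of order $8$ and is generated by $\gamma-1$. The total
Stiefel--Whitney class of $l\gamma$ is $(1+x)^l$, which equals $1$ in $H^*(RP^7;\Z_2)$ only when $8$ divides
$l$. So a vector bundle over a homotopy $RP^7$ is stably trivial as soon as its Stiefel--Whitney classes
vanish. This applies to the tangent bundles of $RP^7$ and, by homotopy invariance, of $P$.

Thus a homotopy equivalence $P\to RP^7$ preserves stable tangent bundles. By Mazur's theorem \cite{Maz},
closed $n$--manifolds that are related by such an equivalence become diffeomorphic after taking the product with
$\R^k$, $k\geq n+2$. The product metrics on $P\times\R^k$ and $RP^7\times\R^k$ have souls $P$ and $RP^7$.
\end{proof}

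\end{document}
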